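\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}

\title{A short proof of the uniform bound for Erd\H{o}s sums in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'omez-Colunga, Kavaler, McNew, and Zhu proved that the sum $\mathcal{F}(A) := \sum_{a \in A} \frac{1}{q^{\deg a}\deg a}$ over a primitive set of monic polynomials $A \subset \mathbb{F}_q[x]$ is at most a constant between $1.78$ and $1.90$, depending on $q$. We give a half-page proof of the stronger bound $\mathcal{F}(A) \leq \frac{\pi^2}{6}$ for all $q$ at once. Its only arithmetic inputs are unique factorization and Fermat's little theorem. A few more lines prove their conjecture that the irreducibles maximize $\mathcal{F}$. By a separate short argument, we also prove their conjecture that the Banks-Martin inequalities hold for every $q \geq 5$.
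\end{abstract}

\maketitle

\section{Introduction}

A set of positive integers is called primitive if none of its members is a proper divisor of another. Erd\H{o}s \cite{erdos} showed in 1935 that $\sum_{a \in A} \frac{1}{a \log a}$ is bounded over the primitive sets $A \neq \{1\}$, and he later conjectured that the primes give the largest value. Lichtman and Pomerance \cite{LP} obtained the upper bound $e^\gamma$ in 2019, and Lichtman \cite{lichtman} went on to prove the conjecture. In 2026, Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao \cite{chains} gave a shorter proof using Markov chains with von Mangoldt weights, a method suggested by output of GPT-5.4 Pro.

The same question can be asked of a primitive set $A \neq \{1\}$ of monic polynomials in $\F_q[x]$, whose Erd\H{o}s sum is
\[ \f(A) \ \coloneqq \ \sum_{a \in A} \frac{1}{q^{\deg a} \deg a}. \]
Let $\I_q$ be the set of monic irreducibles. In 2020, G\'omez-Colunga, Kavaler, McNew, and Zhu \cite[Theorems 4.5 and 4.6]{GKMZ} proved that $\f(A) < 1 + \frac{e^\gamma}{2} = 1.890\ldots$ for $q = 2$, that $\f(A) \leq e^\gamma = 1.781\ldots$ for $3 \leq q \leq 19$, and that
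\begin{equation}\label{eq:old}
\f(A) \ \leq \ 1 + e^\gamma \Big(1 - \frac1q\Big)^q + \sum_{\substack{p \in \I_q \\ \deg p > 1}} \frac{1}{q^{\deg p} (\deg p + 1) \deg p}
\end{equation}
for $q > 19$, where the right side stays below its limiting value $1.800\ldots$. Their proof adapts that of \cite{LP}. It uses explicit estimates for the Mertens product, checked by computation in small cases, together with separate treatments of linear factors and of $q = 2$. They also predicted the best possible bound.

\begin{conjecture}[G\'omez-Colunga, Kavaler, McNew, Zhu \cite{GKMZ0, GKMZ}]\label{conj:erdos}
Every primitive set $A \neq \{1\}$ of monic polynomials in $\F_q[x]$ satisfies $\f(A) \leq \f(\I_q)$.
\end{conjecture}

A related problem concerns the set $\I_{k,q}$ of monic polynomials that are products of exactly $k$ irreducibles, not necessarily distinct. Banks and Martin \cite{BM} conjectured that the corresponding sums over the integers decrease with $k$. This is false as stated \cite{almost}, but true for the odd integers \cite{chains}. The computations in \cite{GKMZ} show that the polynomial version fails for $q \leq 4$. On the other hand, \cite[Theorem 5.9]{GKMZ} shows that the first $k$ sums decrease once $q$ exceeds a threshold $q_k = O(k^2 4^k)$.

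\begin{conjecture}[G\'omez-Colunga, Kavaler, McNew, Zhu \cite{GKMZ}]\label{conj:BM}
If $q \geq 5$, then $\f(\I_{k,q}) > \f(\I_{k+1,q})$ for every $k \geq 1$.
\end{conjecture}

In Section 2, we prove that $\f(A) \leq \frac{\pi^2}{6} = 1.644\ldots$ for every $q$, which implies all three of the bounds above. That section is complete in itself. The proof compares degrees in a single divisibility relation, and it needs no count of irreducibles, no computation, and no division into cases. The remaining sections go beyond the uniform bound. In Section 3, we shrink one factor in the divisibility relation to prove Conjecture \ref{conj:erdos}. In Section 4, we prove Conjecture \ref{conj:BM}, so that one may take $q_k = 5$ for all $k$.

The closest earlier argument is that of \cite{chains} for the integers, and we owe our strategy to it. Our comparison of degrees corresponds to the identity $\sum_{d \mid n} \Lambda(d) = \log n$ used there, and the inequality $\sum_{n > m} n^{-2} \leq 1/m$ corresponds to the sub-invariance of the weight $1/(n \log n)$. The cancellation that ends our proof does the work of their random chains, or of the flow networks by which those can be replaced. What we add is the observation that for polynomials the method collapses to Lemma \ref{lem:div}, after which there is no chain or flow to construct and no sum over primes to estimate. That lemma extends Carlitz's formula for the product of all monic polynomials of a given degree \cite[Section 3.1]{goss}. Section 4 follows \cite{chains} more closely, as we explain there.

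Throughout, polynomials and their divisors are monic, the letter $p$ is reserved for members of $\I_q$, and $\|f\| = q^{\deg f}$. A proper divisor of $f$ is any divisor other than $f$, possibly $1$. We do not count $\{1\}$ as a primitive set, so the members of a primitive set are nonconstant. We use the notation $\f(B)$ for any set $B$ of nonconstant polynomials, primitive or not.

\section{A Uniform Bound for the Erd\H{o}s Sum}

We first show that a large set of polynomials of one degree must have many divisors.

\begin{lemma}\label{lem:div}
Let $S$ be a set of polynomials of degree $n \geq 1$, and let $T$ be a set of polynomials of degree less than $n$ containing every proper divisor of every member of $S$. Then
\begin{equation}\label{eq:div}
\prod_{f \in S} f \quad \text{divides} \quad \prod_{g \in T} \big( x^{q^{n - \deg g}} - x \big).
\end{equation}
In particular, comparing degrees and dividing by $q^n$ gives
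\[ \frac{n |S|}{q^n} \ \leq \ \sum_{g \in T} \frac{1}{\|g\|}. \]
\end{lemma}

\begin{proof}
Fix an irreducible $p$. Its exponent in the left product is the number of pairs $(f, k)$ with $f \in S$, $k \geq 1$, and $p^k \mid f$. Send each such pair to $g = f/p^k \in T$. Since $n - \deg g = k \deg p$, the polynomial $g$ determines $k$ and hence $f$, so this map is injective. The factor indexed by $g$ in the right product is $x^{\|p\|^k} - x$, which is divisible by $p$ because $\F_q[x]/(p)$ is a field with $\|p\|$ elements. Thus the exponent of $p$ on the right is at least its exponent on the left.
\end{proof}

We now apply the lemma, one degree at a time, to a primitive set together with its divisors.

\begin{theorem}\label{thm:main}
For every prime power $q$ and every primitive set $A \subset \F_q[x]$,
\[ \f(A) \ \leq \ \frac{\pi^2}{6}. \]
\end{theorem}

\begin{proof}
Subsets of $A$ are primitive, so we may assume that $A$ is finite. Let $B$ be the finite set of nonconstant proper divisors of members of $A$. Primitivity says that $A$ and $B$ are disjoint. Every proper divisor of a member of $A \cup B$ lies in $B \cup \{1\}$, so applying Lemma \ref{lem:div} to the sets $S_n = \{f \in A \cup B : \deg f = n\}$ gives
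\[
\f(A) + \f(B) \ = \ \sum_{n=1}^\infty \frac{|S_n|}{n q^n}
\ \leq \ \sum_{n=1}^\infty \frac{1}{n^2} \Bigg( 1 + \sum_{\substack{g \in B \\ \deg g < n}} \frac{1}{\|g\|} \Bigg)
\ = \ \frac{\pi^2}{6} + \sum_{g \in B} \frac{1}{\|g\|} \sum_{n > \deg g} \frac{1}{n^2}.
\]
Since $\sum_{n > m} \frac{1}{n^2} \leq \sum_{n > m} \frac{1}{n(n-1)} = \frac1m$ for $m \geq 1$, the right side is at most $\frac{\pi^2}{6} + \f(B)$. Subtracting $\f(B)$ finishes the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} improves on the bounds of \cite{GKMZ} for each individual $q$. This is clear for $q \leq 19$. For $q > 19$, the second term on the right of \eqref{eq:old} is at least $e^\gamma (19/20)^{20} > 0.62$, and the $(q^2 - q)/2$ irreducible quadratics contribute more than $0.07$ to the third, for a total above $1.69$. No constant smaller than $\frac{\pi^2}{6}$ works for all $q$, since $\f(\I_q) \to \frac{\pi^2}{6}$ as $q \to \infty$ \cite[Proposition 2.2]{GKMZ}.
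\end{remark}

\section{The Maximum of the Erd\H{o}s Sum}

The constant $\frac{\pi^2}{6}$ came from the factor indexed by $g = 1$ in \eqref{eq:div}. To replace it by $\f(\I_q)$, we keep only the part of that factor which is used. We also need a slightly better tail estimate: for real $t > 0$,
\begin{equation}\label{eq:tail}
\sum_{j=1}^\infty \frac{1}{(t+j)^2} \ \leq \ \sum_{j=1}^\infty \bigg( \frac{1}{t + j - \frac12} - \frac{1}{t + j + \frac12} \bigg) \ = \ \frac1t - \frac{1}{t(2t+1)}.
\end{equation}

\begin{theorem}\label{thm:sharp}
For every prime power $q$ and every primitive set $A \subset \F_q[x]$,
\[ \f(A) \ \leq \ \f(\I_q), \]
with equality only when $A = \I_q$.
\end{theorem}

\begin{proof}
Suppose first that $A$ is finite, and define $B$ and $S_n$ as before. In the proof of Lemma \ref{lem:div}, a pair $(f,k)$ is sent to $g = 1$ only when $f = p^k$. Hence \eqref{eq:div} remains true if the factor indexed by $1$ is replaced by the product of those $p$ that have a power in $S$. Taking $S = S_n$ and comparing degrees, we find that
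\[ n |S_n| \ \leq \ \sum_{\substack{p,\, k \\ p^k \in S_n}} \deg p \ + \sum_{\substack{g \in B \\ \deg g < n}} \frac{q^n}{\|g\|}. \]
We divide by $n^2 q^n$, sum over $n$, apply \eqref{eq:tail} with $t = \deg g$, and subtract $\f(B)$. The result is
\[
\f(A) \ \leq \ \sum_{\substack{p,\, k \\ p^k \in A \cup B}} \frac{1}{k^2 \|p\|^k \deg p} \ - \ \sum_{g \in B} \frac{1}{\|g\| \deg g} \cdot \frac{1}{2 \deg g + 1}.
\]
The terms with $k = 1$ add up to at most $\f(\I_q)$. A term with $k \geq 2$ can occur only if $p \in B$, and for each such $p$ these terms add up to at most
\[
\frac{1}{4 \deg p} \sum_{k=2}^\infty \frac{1}{\|p\|^k} \ = \ \frac{1}{\|p\| \deg p} \cdot \frac{1}{4(\|p\| - 1)} \ \leq \ \frac{1}{\|p\| \deg p} \cdot \frac{1}{4 \deg p}.
\]
Discarding the negative terms with $g$ reducible, we obtain
\begin{equation}\label{eq:gap}
\f(A) \ \leq \ \f(\I_q) \ - \sum_{p \in B \cap \I_q} \frac{1}{\|p\| \deg p} \bigg( \frac{1}{2 \deg p + 1} - \frac{1}{4 \deg p} \bigg),
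\end{equation}
and every term of the last sum is positive.

Now let $A$ be any primitive set. If $A \subset \I_q$, the theorem is clear, as $\f(\I_q)$ is finite. Otherwise, choose a reducible $a \in A$ and an irreducible factor $p$ of $a$. For every finite subset of $A$ containing $a$, the sum in \eqref{eq:gap} includes the term indexed by $p$. Taking the supremum over these subsets gives $\f(A) < \f(\I_q)$.
\end{proof}

\section{The Banks-Martin Inequalities for $q \geq 5$}

To compare $\I_{k+1,q}$ with $\I_{k,q}$, we share out the weight of each $f \in \I_{k+1,q}$ among its divisors $f/p$. This scheme comes from the treatment of the odd integers in \cite{chains}, and so, as we recall it, does the correction factor $\|p\|/(\|p\| - 2)$ used below. The part particular to $\F_q[x]$ is the following estimate, which is where the condition $q \geq 5$ is needed.

\begin{lemma}\label{lem:H}
If $q \geq 5$ and $t > 0$, then
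\[ H(t) \ \coloneqq \ \sum_{p \in \I_q} \frac{\deg p}{(\|p\| - 2)(t + \deg p)^2} \ \leq \ \frac1t. \]
\end{lemma}

\begin{proof}
Let $\pi_q(d)$ count the irreducibles of degree $d$, and put $c_d = d\,\pi_q(d)/(q^d - 2)$. The function $\phi(u) = (t+u)^{-2}$ is convex and decreasing for $u \geq 0$, and $H(t) = \sum_{d \geq 1} c_d \phi(d)$. Because $t(2t+1) \leq 2(t + \frac14)^2$, the estimate \eqref{eq:tail} gives
\begin{equation}\label{eq:H}
H(t) - \frac1t \ \leq \ \sum_{d=1}^\infty (c_d - 1)\phi(d) \ - \ \frac12 \phi\Big(\frac14\Big).
\end{equation}
Here $c_1 - 1 = \frac{2}{q-2}$. For $d \geq 2$, the roots of the irreducibles of degree $d$ are distinct elements of $\F_{q^d} \setminus \F_q$, so $d\,\pi_q(d) \leq q^d - q$ and $c_d \leq 1$. When $q \geq 7$, the right side of \eqref{eq:H} is therefore at most $\frac25 \phi(1) - \frac12 \phi(\frac14) < 0$.

When $q = 5$, we have $c_1 - 1 = \frac23$. We also have $\pi_5(2) = (5^2 - 5)/2 = 10$ and $\pi_5(4) = (5^4 - 5^2)/4 = 150$, so that $1 - c_2 = \frac{3}{23}$ and $1 - c_4 = \frac{23}{623} > \frac{5}{138}$. Since $\frac12 + \frac{3}{23} + \frac{5}{138} = \frac23$, convexity yields
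\[
\frac12 \phi\Big(\frac14\Big) + \frac{3}{23} \phi(2) + \frac{5}{138} \phi(4) \ \geq \ \frac23 \phi\Big(\frac{293}{368}\Big) \ > \ \frac23 \phi(1),
\]
and the right side of \eqref{eq:H} is again negative.
\end{proof}

\begin{theorem}\label{thm:BM}
For every prime power $q \geq 5$ and every $k \geq 1$,
\[ \f(\I_{k,q}) \ > \ \f(\I_{k+1,q}). \]
\end{theorem}

\begin{proof}
Let $v_p(f)$ be the exponent of $p$ in $f$. Define $\lambda(p) = \frac{\|p\|}{\|p\| - 2} \deg p$ and $\lambda(f) = \sum_p v_p(f) \lambda(p)$, and note that
\begin{equation}\label{eq:lambda}
\frac{\lambda(p)}{\|p\|} \ = \ \frac{\deg p}{\|p\| - 2} \ = \ \frac{\lambda(p) - \deg p}{2}.
\end{equation}
We multiply the term of $\f(\I_{k+1,q})$ indexed by $f$ by $1 = \sum_{p \mid f} v_p(f)\lambda(p)/\lambda(f)$ and write $f = gp$. This gives
\begin{equation}\label{eq:share}
\f(\I_{k+1,q}) \ = \ \sum_{g \in \I_{k,q}} \frac{1}{\|g\|} \sum_{p} \frac{(v_p(g) + 1)\, \lambda(p)}{\|p\| (\deg g + \deg p)(\lambda(g) + \lambda(p))}.
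\end{equation}
Fix $g$, set $m = \deg g \geq 1$ and $\ell = \lambda(g)$, and split the inner sum according to the two terms of $v_p(g) + 1$. By \eqref{eq:lambda}, the first part is strictly less than
\[ \frac{1}{m\ell} \sum_p v_p(g) \frac{\lambda(p)}{\|p\|} \ = \ \frac{\ell - m}{2m\ell} \ = \ \frac{1}{2m} - \frac{1}{2\ell}. \]
For the second part we use \eqref{eq:lambda} and $\lambda(p) \geq \deg p$, followed by the inequality $uv \leq (u^2 + v^2)/2$ and Lemma \ref{lem:H}. These bound it by
\[ \sum_p \frac{\deg p}{(\|p\| - 2)(m + \deg p)(\ell + \deg p)} \ \leq \ \frac{H(m) + H(\ell)}{2} \ \leq \ \frac{1}{2m} + \frac{1}{2\ell}. \]
Hence the inner sum in \eqref{eq:share} is less than $1/\deg g$ for every $g$. The set $\I_{k,q}$ is primitive, so $\f(\I_{k,q})$ is finite by Theorem \ref{thm:main}, and the strict inequality follows.
\end{proof}

\end{document}
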